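# The exact cost of learning quantum states and unitaries of bounded gate complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of learning a circuit with $G$ two-qubit gates is known to be linear in $G$ up to logarithmic factors. We determine it up to a universal constant and find that it is superlinear. Learning an $n$-qubit state prepared by $G$ gates to trace distance $\epsilon$ takes $\Theta(\min\{2^n,G\log G\}/\epsilon^2)$ copies. The lower bound holds even for a known one-dimensional architecture. Learning a $G$-gate unitary to average-case error $\epsilon$ takes $\Theta(\min\{4^n,G\log G\}/\epsilon)$ queries to the unitary and its inverse. We also prove that the output of a Haar-random brickwork circuit requires $\Omega(\min\{2^n,G\}/\epsilon^2)$ copies, and that this rate is attained at high precision. This gives a sample complexity version of the Brown–Susskind conjecture.

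## I. Introduction

Reconstructing an arbitrary $n$-qubit pure state to error $\epsilon$ takes $\Theta(2^n/\epsilon^2)$ copies [2, 3]. Reconstructing an arbitrary unitary takes $\Theta(4^n/\epsilon)$ queries [4]. The objects met in experiments are produced by circuits of limited size, so the more relevant parameter is often the number $G$ of gates.

Improving on Aaronson [5], Zhao, Lewis, Kannan, Quek, Huang and Caro [1] placed the sample complexity of $G$-gate states between $\Omega(G/(\epsilon^2\log(G/\epsilon)))$ and $O(G\log(G/\epsilon)/\epsilon^2)$. The later tomography bound of Scharnhorst, Spilecki and Wright [3], inserted into their reduction, raises the lower bound to $\Omega(G/\epsilon^2)$. Since a circuit has $O(G)$ real parameters, one might expect this to be the truth. For unitaries, the bounds of [1] are polynomially far apart. This leaves the following question.

> *How many samples does each gate really cost?*

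We study three tasks.

1. From copies of a state prepared from $|0\rangle^{\otimes n}$ by $G$ two-qubit gates, find a state within trace distance $\epsilon$ of it.
2. From queries to a $G$-gate unitary $U$, find $\hat U$ with $d_{\rm avg}(U,\hat U)\le\epsilon$. Here $d_{\rm avg}$ is the root mean squared trace distance between the outputs on a Haar-random input.
3. Solve Task 1 on average over random brickwork circuits.

In Tasks 1 and 2, as in [1], gates are arbitrary elements of $U(4)$ acting on arbitrary pairs of the $n$ qubits. We settle Task 1, and Task 2 with inverse queries, up to constant factors in all parameters. The logarithm of $1/\epsilon$ can be removed, while the logarithm of $G$ is necessary. For Task 3 we show that the lower bound $\Omega(G/\epsilon^2)$ holds for typical circuits.

## II. Results

Throughout, $n\ge2$, $G\ge1$, logarithms are in base two, and

$$K_{\rm s}=\min\{2^n,\ G\log 2G\},\qquad K_{\rm u}=\min\{4^n,\ G\log 2G\}.$$

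| Task | Earlier upper bound [1] | Earlier lower bound | This work |
|---|---|---|---|
| State | $O(G\log(G/\epsilon)/\epsilon^2)$ | $\Omega(G/\epsilon^2)$ [1, 3] | $\Theta(G\log G/\epsilon^2)$ |
| Unitary, with inverse | $O(G\log(G/\epsilon)\min\{\epsilon^{-2},2^{n/2}\epsilon^{-1}\})$ | $\Omega(G/\epsilon)$ [1] | $\Theta(G\log G/\epsilon)$ |
| Random brickwork state | $O(G\log(G/\epsilon)/\epsilon^2)$ | $G/\mathrm{poly}(n)$, via designs [11, 12] | $\Omega(G/\epsilon^2)$, attained as $\epsilon\to0$ |

**Table I.** Sample and query complexity at constant confidence, for $2\le G\le 2^n/n$.

### A. Learning quantum states

**Theorem 1 (State learning).** *Let $0<\epsilon\le1/6$ and $0<\delta\le1/3$. The number of copies needed to learn every $n$-qubit $G$-gate state to trace distance $\epsilon$ with probability $1-\delta$ is*

$$\Theta\!\left(\frac{K_{\rm s}+\log(1/\delta)}{\epsilon^2}\right).$$

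*The upper bound uses single-copy measurements and outputs a $G$-gate circuit. The lower bound allows collective measurements and arbitrary output states. It holds even for one fixed, known sequence of nearest-neighbor gate positions on a line.*

Thus $2^n/n$ gates already make learning as hard as unrestricted pure-state tomography, although they supply a vanishing fraction of the parameters of a general state. The proof is in Appendix B.

The closest precedent for storing $\log G$ bits per gate is Rosenthal's approximate state synthesis [6], a quantum analogue of Lupanov's theorem [7] that uses ancillas and a finite gate set. A finite gate set yields only $n^{O(G)}$ circuits, and only $2^{O(G)}$ on a fixed architecture. It therefore cannot give our lower bound when $n=G^{o(1)}$ or when the architecture is known. Our construction stores the information in rotation angles.

### B. Learning quantum unitaries

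**Theorem 2 (Average-case unitary learning).** *Let $0<\epsilon\le10^{-3}$ and $0<\delta\le1/3$. The number of queries to $U$ and $U^\dagger$ needed to learn every $n$-qubit $G$-gate unitary $U$ to error $\epsilon$ in $d_{\rm avg}$ with probability $1-\delta$ is*

$$\Theta\!\left(\frac{K_{\rm u}+\log(1/\delta)}{\epsilon}\right).$$

*The lower bound also allows controlled queries. Without $U^\dagger$, $O((K_{\rm u}+\log(1/\delta))/\epsilon^2)$ queries suffice, which is optimal at constant $\epsilon$.*

Zhao et al. asked whether Heisenberg scaling is possible without their factor $2^{n/2}$. Theorem 2 answers yes in the access model of their lower bound, which includes inverses. It does not settle the question for forward queries alone. Recent Heisenberg-limited protocols for juntas [8] and unitary shadows [9] have costs exponential in the number of qubits acted on. The proof is in Appendix C.

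### C. Learning random circuits

Let $n\ge4$ be even. A random brickwork circuit of depth $D\ge1$ alternates layers on the pairs $(1,2),\dots,(n-1,n)$ and $(2,3),\dots,(n-2,n-1)$. Its $G=\Theta(nD)$ gates are independent and Haar-random.

**Theorem 3 (Random circuit states).** *Let success probabilities be taken over both the circuit and the learner.*

*(a) For each $\beta\in(0,1)$ there is $c>0$ with the following property. If $\epsilon\le c$ and $\min\{G,2^n\}\ge1/c$, any learner using at most $c\min\{G,2^n\}/\epsilon^2$ copies reaches trace distance $\epsilon$ with probability at most $\beta$.*

*(b) For each $n,D$ there is $\epsilon_*>0$ such that, for $\epsilon\le\epsilon_*$, $O(\min\{G,2^n\}/\epsilon^2)$ copies give success probability $2/3$. The implied constant is universal.*

Zhao et al. proposed such an extension to random circuits as a learning analogue of the Brown–Susskind conjecture. By Theorems 1 and 3, at a small constant error the cost grows linearly, up to a factor $\log G$, until it saturates at order $2^n$. This also confirms the $\tilde\Theta(G)$ scaling they suggested for brickwork circuits, in the case of states.

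Earlier copy lower bounds follow from approximate designs [11, 12]. They lose a polynomial factor in $n$ and do not grow with $1/\epsilon$. Other work treats statistical queries [13] and efficient learning at small depth [14]. The proof of Theorem 3 is in Appendix D.

## III. Discussion

Parameter counting predicts the right cost for a typical brickwork state at high precision, but it fails in the worst case. Near special states, the set of $G$-gate states contains $G^{\Omega(G)}$ well-separated points at every scale.

Several questions remain. First, we do not determine the dependence on $\epsilon$ without inverse queries. Our algorithm uses amplitude amplification, which in general requires them [10]. Second, Theorem 3(b) gives no quantitative bound on $\epsilon_*$, so a logarithmic gap remains for random circuits at constant error. Finally, our learners are not computationally efficient. Under the cryptographic assumptions of [1], this is unavoidable in the worst case.

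## IV. Methods

### A. Sample complexity upper bounds

*State learning.* As in [1], we locate the active qubits and apply hypothesis selection. We replace their global net by a sequence of local nets, each of which halves the error, following Le Cam's idea of local entropy [16]. Each local net has size $2^{O(G\log 2G)}$ regardless of its radius. Scale-free bounds of this kind are known in tame geometry [17]. We derive ours from Warren's theorem [18].

*Unitary learning.* We learn the Choi state. Amplitude amplification [20] magnifies a ball of radius $r$ around the current estimate to constant radius with $O(1/r)$ queries. It acts on a single state vector, so it avoids the control of all eigenvalues required by the bootstrap of [1, 4].

### B. Sample complexity lower bounds

*Worst case.* We adapt the coin-weighing constructions of [21] to control $2^k$ phases, each to constant precision, with $O(2^k/k)$ angles. Splitting the input bits as Lupanov does [7] turns this into a circuit of the same size. We embed these circuits in small perturbations of a fixed state or of the identity, and then count dimensions.

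*Random circuits.* We hide a random sign in a small rotation after each of many gates, which leaves the circuit distribution unchanged. The resulting tangent vectors span many well-conditioned directions. This is a quantitative counterpart of the tangent-space argument of Haferkamp et al. [15]. An accurate learner must then acquire a constant amount of information per sign.

## References

1. H. Zhao, L. Lewis, I. Kannan, Y. Quek, H.-Y. Huang, M. C. Caro, PRX Quantum 5, 040306 (2024); arXiv:2310.19882.
2. R. O'Donnell, J. Wright, STOC 2016; J. Haah, A. Harrow, Z. Ji, X. Wu, N. Yu, STOC 2016.
3. T. Scharnhorst, J. Spilecki, J. Wright, arXiv:2510.07699.
4. J. Haah, R. Kothari, R. O'Donnell, E. Tang, FOCS 2023; arXiv:2302.14066.
5. S. Aaronson, *Shadow tomography of quantum states*, STOC 2018.
6. G. Rosenthal, SODA 2024; arXiv:2306.01723.
7. O. B. Lupanov, Izv. VUZ Radiofizika 1, 120 (1958).
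8. S. Grewal, D. Liang, arXiv:2510.00168.
9. E. He, Z. Li, N. Scully, S. Zhou, Y. Yang, arXiv:2606.13638.
10. E. Tang, J. Wright, arXiv:2507.23787.
11. A. Nietner, arXiv:2310.17716.
12. C.-F. Chen, J. Haah, J. Haferkamp, Y. Liu, T. Metger, X. Tan, arXiv:2406.07478.
13. C. Wadhwa, M. Doosti, arXiv:2405.12085.
14. S. Arunachalam, Q. Huang, M. Sinha, arXiv:2609.39821.
15. J. Haferkamp, P. Faist, N. Kothakonda, J. Eisert, N. Yunger Halpern, Nat. Phys. 18, 528 (2022).
16. L. Le Cam, Ann. Statist. 1, 38 (1973).
17. Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis* (Springer, 2004).
18. H. E. Warren, Trans. Amer. Math. Soc. 133, 167 (1968).
19. C. Bădescu, R. O'Donnell, STOC 2021; H.-Y. Huang, R. Kueng, J. Preskill, Nat. Phys. 16, 1050 (2020).
20. G. Brassard, P. Høyer, M. Mosca, A. Tapp, Contemp. Math. 305, 53 (2002).
21. B. Lindström, Canad. Math. Bull. 8, 477 (1965); D. Cantor, W. Mills, Canad. J. Math. 18, 42 (1966); N. Bshouty, COLT 2009.
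22. V. Shende, S. Bullock, I. Markov, IEEE Trans. CAD 25, 1000 (2006).
23. N. Mande, R. de Wolf, *Tight bounds for quantum phase estimation and related problems*, ESA 2023.
24. A. Harrow, R. Low, Commun. Math. Phys. 291, 257 (2009); A. Nahum, S. Vijay, J. Haah, Phys. Rev. X 8, 021014 (2018).
25. M. Rudelson, R. Vershynin, Electron. Commun. Probab. 18, no. 82 (2013).
26. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

## Appendix A: Preliminaries

### 1. Distance metrics

We write $\|\cdot\|$ for the Euclidean or operator norm. For unit vectors $\xi,\xi'$ with density matrices $\rho,\rho'$,

$$d_{\rm tr}(\xi,\xi')=\sqrt{1-|\langle\xi|\xi'\rangle|^2}=\|\rho-\rho'\|=\tfrac1{\sqrt2}\|\rho-\rho'\|_F\le\|\xi-\xi'\|.\tag{A1}$$

Let $\Phi_U=(U\otimes I)\Phi$ be the Choi state of $U$, where $\Phi$ consists of $n$ Bell pairs. The Haar second moment gives [1]

$$d_{\rm avg}(U,V)=\sqrt{\tfrac{2^n}{2^n+1}}\;d_{\rm tr}(\Phi_U,\Phi_V),\qquad\langle\Phi_U|\Phi_V\rangle=2^{-n}\operatorname{tr}U^\dagger V.\tag{A2}$$

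Fix a state $\phi$. Up to phase, any state is $\xi=\cos\theta\,\phi+\sin\theta\,v$, with $v\perp\phi$ a unit vector and $0\le\theta\le\pi/2$. For $\theta<\pi/2$ and a positive integer $p$, define $T_p\xi=\cos(p\theta)\phi+\sin(p\theta)v$. Let $T_1$ be the identity on all states.

**Lemma 1 (Magnification).** *Suppose $p=1$ or $pr\le1/4$. If $\xi,\xi'$ are within trace distance $2r$ of $\phi$, then*

$$\tfrac p2\,d_{\rm tr}(\xi,\xi')\le d_{\rm tr}(T_p\xi,T_p\xi')\le2p\,d_{\rm tr}(\xi,\xi').$$

*Moreover, $\|(I-\Pi)T_p\xi\|\ge\frac p2\|(I-\Pi)\xi\|$ for every projector $\Pi$ with $\Pi\phi=\phi$.*

*Proof.* The case $p=1$ is trivial. Otherwise $\theta\le\pi r$, so $p\theta\le\pi/4$. Use the coordinate $x=\theta v$, in which $T_p$ is multiplication by $p$. For any two states with angles at most $\pi/4$,

$$\|\xi-\xi'\|^2=4\sin^2\tfrac{\theta-\theta'}2+\sin\theta\sin\theta'\,\|v-v'\|^2,$$

$$\|x-x'\|^2=(\theta-\theta')^2+\theta\theta'\,\|v-v'\|^2.$$

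Hence $\frac{2\sqrt2}\pi\|x-x'\|\le\|\xi-\xi'\|\le\|x-x'\|$. By (A1),

$$d_{\rm tr}(\xi,\xi')\ge\|(\rho-\rho')\phi\|=\|\cos\theta\,\xi-\cos\theta'\,\xi'\|\ge\sqrt{\cos\theta\cos\theta'}\,\|\xi-\xi'\|.$$

So $\frac12\|x-x'\|\le d_{\rm tr}(\xi,\xi')\le\|x-x'\|$. Applying this before and after $T_p$ proves the first claim. The second follows from $\sin p\theta\ge\frac p2\sin\theta$. ∎

### 2. Local nets and hypothesis selection

Warren's theorem [18] states that $m\ge\nu$ real polynomials of degree at most $\ell$ in $\nu$ variables realize at most $(4e\ell m/\nu)^\nu$ sign vectors in $\{\pm1\}^m$.

**Lemma 2 (Local entropy).** *Fix $\gamma\in(0,1)$. Take $M$ points in the image of a polynomial map of degree at most $\ell$ from $\mathbb R^\nu$ to a Euclidean space. If they lie in a ball of radius $r$ and are pairwise at least $\gamma r$ apart, then $\log M=O_\gamma(\nu\log2\ell)$.*

*Proof.* Translate and rescale to the unit ball. For a standard Gaussian vector $g$, label a point $y$ by the sign of $\langle g,(y,1)\rangle$. The angle between $(y,1)$ and $(y',1)$ has sine at least $\|y-y'\|/2$. Two of our points therefore get opposite labels with probability at least $\gamma/(2\pi)$.

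With $m=\nu+\lceil(4\pi/\gamma)\ln M\rceil$ independent labels, a given pair agrees on all of them with probability at most $M^{-2}$. Some choice thus gives $M$ distinct sign vectors. Each label is the sign of a polynomial of degree at most $\ell$ in the parameters. For $z=(\ln M)/\nu$, Warren's theorem gives $e^z\le4e\ell(2+4\pi z/\gamma)$, and so $z=O_\gamma(\log2\ell)$. ∎

**Lemma 3 (Hypothesis selection; [1, Proposition 1], based on [19]).** *Suppose one of $M$ known pure states is within trace distance $\eta$ of an unknown pure state. Random Clifford measurements on $O(\log(M/\delta)/\alpha^2)$ single copies find one within $3\eta+\alpha$ with probability $1-\delta$.*

### 3. A dimension bound

**Lemma 4.** *Let $f$ be uniform on a finite set, and let $\Psi_f$ be unit vectors. Let $P$ be a projector with $\mathbb E\|(I-P)\Psi_f\|^2\le\eta$. Measure $\Psi_f$, obtaining $Y$. If each outcome $y$ is assigned a set $\mathcal L_y$ containing at most a fraction $\mu$ of all labels, then*

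$$\Pr[f\in\mathcal L_Y]\le2\mu\operatorname{rank}P+2\eta.$$

*Proof.* Let $M_f\le I$ be the measurement operator of the event $\{y:f\in\mathcal L_y\}$. Then $\mathbb EM_f\le\mu I$. Splitting $\Psi_f$ along $P$ gives $\langle\Psi_f|M_f|\Psi_f\rangle\le2\operatorname{tr}(PM_f)+2\|(I-P)\Psi_f\|^2$. Average over $f$. ∎

Write $\Delta(f,g)$ for the fraction of positions where two sign strings differ. We use two elementary facts.

- **(F1)** For $g\in\{\pm1\}^m$, at most a fraction $e^{-m/8}$ of all $f$ have $\Delta(f,g)\le1/4$. This is Hoeffding's inequality.
- **(F2)** For every $c>0$ there is $c'>0$ such that $\binom{m+t}t\ge2^{cm}$ implies $t\ge c'm$. This follows from $\binom{m+t}t\le(e(m+t)/t)^t$.

### 4. Storing many phases in few gates

**Lemma 5 (Weighing modulo $2\pi$).** *For each $q\ge1$ there is $A\in\{\pm1\}^{2^q\times m}$, with $m=O(2^q/q)$, with the following property. For every $z\in\mathbb R^{2^q}$, some $\theta\in\mathbb R^m$ puts every entry of $A\theta-z$ within $\pi/4$ of $2\pi\mathbb Z$.*

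*Proof.* Take the least $t\ge6$ with $t2^t\ge24\cdot2^q$, so that $2^t=O(2^q/q)$. Put $L=\lfloor t/6\rfloor\ge t/12$.

For $S\subseteq[t]$, let $y^S\in\{\pm1\}^t$ equal $-1$ exactly on $S$. For $|S|\ge t/2$ and $1\le i\le L$, let $J_{S,i}$ be the $3i$ smallest elements of $S$. Obtain $y^{S,i}$ from $y^S$ by setting these coordinates to zero.

Define a matrix with rows $(S,i)$, columns $T\subseteq[t]$ and entries $\prod_{j\in T}y_j^{S,i}\in\{0,\pm1\}$. It has at least $2^{t-1}L\ge2^q$ rows. It maps the coefficients of a multilinear polynomial $P$ to the values $P(y^{S,i})$. The vertex values $h(S)=P(y^S)$ can be prescribed freely, and multilinearity gives

$$P(y^{S,i})=8^{-i}\sum_{J\subseteq J_{S,i}}h(S\setminus J)=8^{-i}h(S)+b_{S,i},$$

where $b_{S,i}$ depends only on the values of $h$ on proper subsets of $S$.

Set $h(S)=0$ for $|S|<t/2$, and choose the other values in order of increasing $|S|$. Given targets $z_{S,i}$, let $c_i\in\{0,\dots,7\}$ be the first octal digit of the fractional part of $(z_{S,i}-b_{S,i})/2\pi$. Set

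$$h(S)=2\pi\sum_{l=1}^Lc_l8^{l-1}.$$

The fractional part of $8^{-i}h(S)/2\pi$ also has first octal digit $c_i$. All $L$ targets are therefore met to within $2\pi/8$.

Finally, replace each column by two copies, with zeros changed to $+1$ in one and to $-1$ in the other. Their average is the original column. Discard the surplus rows. ∎

**Lemma 6 (Compressed phase circuits).** *For $k\ge2$ there is a fixed sequence of $O(2^k/k)$ nearest-neighbor gate positions on a line of one flag qubit and $k$ data qubits with the following property. For every $f:\{0,1\}^k\to\{\pm1\}$, some choice of gates implements exactly*

$$W_f=\exp(\tfrac i2Z\otimes F_f).$$

*Here $Z$ acts on the flag, $F_f$ is real and diagonal, and $e^{iF_f(x)}$ is within angle $\pi/4$ of $f(x)$ for all $x$. One may take $e^{iF_{-f}}=-e^{iF_f}$.*

*Proof.* We first recall the multiplexed rotation [22]. Let $g$ be a real function of the $r$ qubits at distances $1,\dots,r$ on one side of the flag, and let $M(g)=\exp(\frac i2Z\otimes g)$. Write $g=g_0+(-1)^{x_r}g_1$, with $g_0,g_1$ independent of $x_r$. Then $M(g)=M(g_0)\,C\,M(g_1)\,C$, where $C$ is a CNOT from qubit $r$ to the flag. Using swaps, $C$ costs $2r-1$ adjacent gates. The size obeys $s_r=2s_{r-1}+4r-2$, so $s_r=O(2^r)$. The gate positions do not depend on $g$.

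Split $x=(w,u)$. Place the $q=\lfloor k/2\rfloor$ bits of $w$ to the left of the flag and those of $u$ to the right. For each $u$, Lemma 5 gives $\theta(u)$ such that

$$F_f(w,u)=\sum_{a=1}^mA_{wa}\theta_a(u)$$

has the required phases for all $w$.

Let $B_a$ apply $iX$ to the flag when $A_{wa}=-1$, and the identity otherwise. This is a multiplexed rotation on $w$ conjugated by a Hadamard gate, and $B_aZB_a^\dagger=A_{wa}Z$. Hence

$$W_f=\prod_{a=1}^mB_aM(\theta_a)B_a^\dagger .$$

The size is $O(2^q/q)\cdot O(2^q+2^{k-q})=O(2^k/k)$. For the last claim, construct the circuit for one member of each pair $\pm f$. Append $iZ$ on the flag for the other. ∎

The operator

$$R_f=W_fXW_f^\dagger=|0\rangle\langle1|\otimes e^{iF_f}+|1\rangle\langle0|\otimes e^{-iF_f}$$

is a Hermitian unitary with $R_{-f}=-R_f$. For every $\tau$, the unitary $e^{i\tau R_f}=W_fe^{i\tau X}W_f^\dagger$ costs $O(2^k/k)$ gates. Also,

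$$f(x)\ne g(x)\ \Longrightarrow\ \cos(F_f(x)-F_g(x))\le0.\tag{A3}$$

## Appendix B: Learning quantum states

### 1. Sample complexity upper bound

We treat two settings together, each with $n$ sites.

- For states, a site is a qubit with reference state $|0\rangle$. The class $\mathcal C$ consists of the $G$-gate states, and $K=K_{\rm s}$.
- For unitaries, a site is a qubit and its partner, with a Bell pair as reference state. The class $\mathcal C$ consists of the Choi states of $G$-gate unitaries, and $K=K_{\rm u}$.

Both classes are invariant under permutations of sites. Let $\mathcal C_B$ contain the members that have a circuit acting only on $B\subseteq[n]$. Let $\Pi_B$ project every site outside $B$ onto its reference state.

**Proposition 1 (Halving the error).** *Let $\psi\in\mathcal C$ be unknown. Let $\phi\in\mathcal C$ have a known circuit, with $d_{\rm tr}(\phi,\psi)\le r\le1$. Suppose $p=1$ or $pr\le1/4$. Single-copy measurements on*

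$$O\!\left(\frac{K+\log(1/\delta)}{(pr)^2}\right)$$

*copies of $\chi=T_p\psi$ produce, with probability $1-\delta$, a state $\phi'\in\mathcal C$ with $d_{\rm tr}(\phi',\psi)\le r/2$.*

*Proof.* Put $\gamma=1/100$. Let $A_\phi,A_\psi$ be the sets of sites touched by the two circuits. Since $\chi$ is in the span of $\phi$ and $\psi$, it is in the reference state outside $A_\phi\cup A_\psi$. This set has at most $s=\min\{4G,n\}=O(K)$ sites.

*Step 1: find the active sites.* Let $\alpha=\gamma pr/4$. On $N_1=\lceil\alpha^{-2}\ln(2^{s+1}/\delta)\rceil$ copies, test whether each site is in its reference state. Let $S$ consist of $A_\phi$ and all sites that ever fail. Then $S\subseteq A_\phi\cup A_\psi$.

A fixed set $S'$ with $\|(I-\Pi_{S'})\chi\|>\alpha$ contains all failures with probability at most $e^{-N_1\alpha^2}$. By a union bound over at most $2^s$ sets, $\|(I-\Pi_S)\chi\|\le\alpha$ with probability $1-\delta/2$. Lemma 1 then gives $\|(I-\Pi_S)\psi\|\le\gamma r/2$.

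Form $B$ by adding any $\min\{2G,n-|S|\}$ further sites to $S$, so that $|B|\le6G$. Some permutation fixes $S$ pointwise and moves $A_\psi$ into $B$. It fixes $\Pi_S\psi$. It therefore maps $\psi$ to a state $\psi'\in\mathcal C_B$ with $\|\psi'-\psi\|\le\gamma r$.

*Step 2: build a local net.* Let $\mathcal N$ be a maximal $\gamma r$-separated subset of $\{\xi\in\mathcal C_B:d_{\rm tr}(\xi,\phi)\le2r\}$. That set contains $\psi'$, so $\mathcal N$ has a point within $2\gamma r$ of $\psi$.

There are at most $(6G)^{2G}$ placements of gates in $B$. For each placement, the density matrix is a polynomial of degree at most $2G$ in the $32G$ real coordinates of the gates. Lemma 2 and (A1) give $\log|\mathcal N|=O(G\log2G)$. Applying Lemma 2 instead to the quadratic map $\xi\mapsto|\xi\rangle\langle\xi|$ gives $O(2^n)$ for states and $O(4^n)$ for Choi states. Thus $\log|\mathcal N|=O(K)$.

*Step 3: select.* By Lemma 1, $T_p\mathcal N$ has a point within $4\gamma pr$ of $\chi$. Use Lemma 3 with accuracy $\gamma pr$ and failure probability $\delta/2$. It returns $\phi'\in\mathcal N$ with $d_{\rm tr}(T_p\phi',\chi)\le13\gamma pr$. Lemma 1 gives $d_{\rm tr}(\phi',\psi)\le26\gamma r<r/2$. ∎

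*Proof of the upper bound in Theorem 1.* Start from the reference state, and let $J=\lceil\log(1/\epsilon)\rceil$. For $j=0,\dots,J-1$, apply Proposition 1 with $p=1$, $r_j=2^{-j}$ and $\delta_j=2^{j-J}\delta$. The failure probabilities sum to less than $\delta$. The number of copies is

$$\sum_{j<J}O\!\left(4^j\big(K_{\rm s}+\log(1/\delta)+J-j\big)\right)=O\!\left(\frac{K_{\rm s}+\log(1/\delta)}{\epsilon^2}\right).\qquad∎$$

### 2. Sample complexity lower bound

*Proof of the lower bound in Theorem 1.* Suppose a learner uses $N$ copies. One gate prepares either of two states at trace distance $3\epsilon$, and the learner distinguishes them. The Helstrom bound gives $(1-9\epsilon^2)^N\le4\delta(1-\delta)$, so $N=\Omega(\log(1/\delta)/\epsilon^2)$. This also proves the theorem when $K_{\rm s}$ is bounded, so assume that $K_{\rm s}$ exceeds a large constant.

Let $\sin\tau=4\epsilon$ and $d=2^k$. For $f\in\{\pm1\}^d$, define

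$$\psi_f=e^{i\tau R_f}|0\rangle|+\rangle^{\otimes k}=\cos\tau\,|0\rangle|+\rangle^{\otimes k}+\frac{i\sin\tau}{\sqrt d}\sum_xe^{-iF_f(x)}|1\rangle|x\rangle .$$

These states share one nearest-neighbor architecture with at most $C_02^k/k$ gates, for a universal $C_0$. Take the largest $k\le n-1$ with $C_02^k/k\le G$, and leave the other qubits idle. Either $k=n-1$, or $2^{k+1}>(k+1)G/C_0$ and hence $k+1>\log(G/C_0)$. In both cases $d=\Omega(K_{\rm s})$.

We have $\langle\psi_f|\psi_g\rangle=\cos^2\tau+z\sin^2\tau$ with $|z|\le1$. By (A3), $\operatorname{Re}z\le1-\Delta(f,g)$. Since $\cos^2\tau\ge1/2$,

$$d_{\rm tr}(\psi_f,\psi_g)^2\ge2\cos^2\tau\sin^2\tau\,\Delta(f,g)\ge16\epsilon^2\Delta(f,g).$$

For an output $y$, let $\mathcal L_y$ contain the labels whose states are within $\epsilon$ of $y$. Any two of them have $\Delta\le1/4$. By (F1), we may take $\mu=e^{-d/8}$.

In $\psi_f^{\otimes N}$, the number of flags equal to $1$ has mean $16N\epsilon^2$. Put $t=\lfloor192N\epsilon^2\rfloor$. Consider the symmetric tensors over $\mathbb C|0\rangle|+\rangle^{\otimes k}\oplus(|1\rangle\otimes\mathbb C^d)$, and let $P$ project onto those with at most $t$ such flags. Then $\operatorname{rank}P\le\binom{d+t}t$, and Markov's inequality gives $\eta=1/12$. Lemma 4 yields

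$$\frac23\le2e^{-d/8}\binom{d+t}t+\frac16 .$$

By (F2), $t=\Omega(d)$. Hence $N=\Omega(K_{\rm s}/\epsilon^2)$. ∎

## Appendix C: Learning quantum unitaries

### 1. Query complexity upper bounds

*Proof of the upper bounds in Theorem 2.* By (A2), it suffices to learn $\psi=\Phi_U$ within the class of Choi states. One forward query prepares one copy. The algorithm of Appendix B therefore gives the bound without inverses.

With inverses, the reflection

$$2|\psi\rangle\langle\psi|-I=(U\otimes I)(2|\Phi\rangle\langle\Phi|-I)(U^\dagger\otimes I)$$

costs two queries. The reflection about the known estimate $\phi$ costs none. Reflecting about $\phi$ and then about $\psi$ rotates their common plane by twice the angle between them. Applying this $l$ times to $\psi$ prepares $T_{2l+1}\psi$ with $2l+1$ queries in total.

At stage $j$, take $p_j$ to be the largest odd integer at most $\max\{1,2^{j-2}\}$. Then Proposition 1 applies and $p_jr_j\ge1/8$. The number of queries is

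$$\sum_{j<J}O\!\left(2^j\big(K_{\rm u}+\log(1/\delta)+J-j\big)\right)=O\!\left(\frac{K_{\rm u}+\log(1/\delta)}\epsilon\right).\qquad∎$$

### 2. Query complexity lower bound

Let $\|A\|_2$ be the Frobenius norm divided by the square root of the dimension. Again put $d=2^k$.

**Lemma 7.** *There are $(k+1)$-qubit unitaries $V_f$, indexed by $f\in\{\pm1\}^{d^2}$, whose controlled versions cost $O(4^k/k)$ gates. At least a fraction $17/18$ of the labels can be designated good, so that good labels with $\Delta(f,g)\ge1/4$ satisfy $\|V_f-V_g\|_2\ge1/96$.*

*Proof.* Write $f=(f_s)_{s\in\{0,1\}^k}$ with $f_s\in\{\pm1\}^d$. Let $C_s$ apply $X^s$ to the data when the flag is $1$, and put

$$H_s=C_sR_{f_s}C_s=|0\rangle\langle1|\otimes e^{iF_{f_s}}X^s+\text{h.c.}$$

For uniform $f$, the $H_s$ are independent Hermitian unitaries of mean zero. Their nonzero entries occupy disjoint positions.

Put $\lambda=1/576$, choose $\kappa\in(0,\pi/2)$ with $d\sin^2\kappa=\lambda$, and let $V_f=\prod_se^{i\kappa H_s}$ in a fixed order. Each factor is a conjugate of $e^{i\kappa X}$, and only this rotation needs to be controlled. The cost is $d\cdot O(2^k/k+k)=O(4^k/k)$.

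Expanding the product gives

$$V_f=(\cos\kappa)^dI+ib\,\Sigma_f+E_f,\qquad\Sigma_f=\sum_sH_s,\qquad b=(\cos\kappa)^{d-1}\sin\kappa,$$

where $E_f$ collects the terms with at least two factors $H_s$. Terms belonging to different subsets of indices are orthogonal in expectation, because some $H_s$ occurs in only one of them. Hence

$$\mathbb E\|E_f\|_2^2=\Pr[\mathrm{Bin}(d,\sin^2\kappa)\ge2]\le\lambda^2/2.$$

Call $f$ good if $\|E_f\|_2\le3\lambda$. This fails with probability at most $1/18$.

By (A3), $\|\Sigma_f-\Sigma_g\|_2^2\ge2d\,\Delta(f,g)$. Also $b^2\ge(1-\lambda)\lambda/d\ge\lambda/(2d)$. For good labels with $\Delta\ge1/4$, we get $\|V_f-V_g\|_2\ge\sqrt\lambda/2-6\lambda=1/96$. ∎

*Proof of the lower bound in Theorem 2.* Suppose a learner makes at most $Q$ queries. Defer all its measurements to the end.

*Dependence on $\delta$.* We argue as for phase estimation [23]. Let $U_\theta=\mathrm{diag}(1,e^{i\theta})$ act on one qubit. The probability that the output is within $\epsilon$ of $I$ is a trigonometric polynomial of degree at most $2Q$ in $\theta$. Its even part is a polynomial of degree at most $2Q$ in $z=\sin^2(\theta/2)$. By (A2), this polynomial is at least $1-\delta$ at $z=0$ and lies in $[0,\delta]$ on $[9\epsilon^2,1]$. The extremal growth property of Chebyshev polynomials gives

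$$\frac{1-\delta}\delta\le\left(\frac{1+3\epsilon}{1-3\epsilon}\right)^{2Q}.$$

Thus $Q=\Omega(\log(1/\delta)/\epsilon)$. We may now assume that $K_{\rm u}$ exceeds a large constant.

*Dependence on $G$.* We use fractional reflections and dimension counting, as in [4, 9]. Let $\sin\tau=400\epsilon$. Conjugating $e^{i\tau X}$ on the control qubit by controlled-$V_f$ gives

$$U_f=\cos\tau\,I+i\sin\tau\left(|1\rangle\langle0|\otimes V_f+|0\rangle\langle1|\otimes V_f^\dagger\right).$$

This acts on $k+2$ qubits and costs at most $C_14^k/k$ gates. Take the largest $k\le n-2$ with $C_14^k/k\le G$. As in Appendix B, $d^2=\Omega(K_{\rm u})$.

The overlap of two Choi states is $1-x$, where $x=\frac12\sin^2\tau\,\|V_f-V_g\|_2^2\le1$. By (A2), $d_{\rm avg}(U_f,U_g)\ge\sqrt{x/2}$. For good labels with $\Delta\ge1/4$, this is at least $400\epsilon/192>2\epsilon$. Let $\mathcal L_y$ contain the good labels whose unitaries are within $\epsilon$ of the output $y$. By (F1), we may take $\mu=e^{-d^2/8}$.

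Every allowed query has the form $I+E$, where $\|E\|\le\tau$ and $E$ is linear in the $m=32d^2$ real coordinates of $U_f-I$. Expand the learner's final state by the number $j$ of factors $E$. The part of order $j$ has norm at most

$$\binom Qj\tau^j\le(eQ\tau/j)^j\le2^{-j}\qquad\text{for }j\ge6Q\tau.$$

For $t=\lceil6Q\tau\rceil+2$, the orders above $t$ have total norm at most $1/4$. The rest is a vector-valued polynomial of degree at most $t$ in $m$ variables. It lies in a subspace, independent of $f$, of dimension at most $\binom{m+t}t$. Lemma 4 with $\eta=1/16$ gives

$$\frac23-\frac1{18}\le2e^{-d^2/8}\binom{m+t}t+\frac18 .$$

By (F2), $t=\Omega(d^2)$. Hence $Q=\Omega(K_{\rm u}/\epsilon)$. ∎

## Appendix D: Learning random brickwork circuits

### 1. Tangent vectors

We use two standard second-moment identities [24].

First, if $W$ consists of independent Haar gates and $P$ is a Pauli string, then

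$$\mathbb E\,(W^\dagger PW)^{\otimes2}=\sum_{P'}\Pr[P\to P']\,P'\otimes P'.\tag{D1}$$

The probability refers to a Markov chain in which each gate replaces a nonidentity Pauli on its pair by a uniformly random one of the fifteen.

Second, consider a Haar gate on a pair $e$ with exactly one qubit in a set $A$. The expected purity of $A$ after the gate is $2/5$ times the sum of the purities of $A\setminus e$ and $A\cup e$ before it. Other gates do not change the purity of $A$.

**Lemma 8.** *Let $W$ consist of $s\ge0$ consecutive brickwork layers, and put $\omega_s=(4/5)^{\lfloor s/2\rfloor}$. For every Pauli string $P\ne I$,*

$$\mathbb E\langle0^n|W^\dagger PW|0^n\rangle^2=\Pr[P\to\{I,Z\}^{\otimes n}]\le2^{-n}+\omega_s.$$

*Proof.* The equality follows from (D1), and the bound is trivial for $s\le1$. For $s\ge2$, every qubit meets a gate. Given the final support, the nonidentity letters are then independent and uniform, so the probability equals $\mathbb E\,3^{-|\text{final support}|}$. Running two chains with the same random gate outputs preserves inclusion of supports. It therefore suffices to treat $P$ supported on one qubit $a$. In that case the probability is $(2\,\mathbb E\operatorname{tr}\rho_a^2-1)/3$, where $\rho_a$ is the reduced state of $W|0^n\rangle$.

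Start from $A=\{a\}$ and pass backward through the gates. Whenever a gate straddles $A$, move to $A\setminus e$ or $A\cup e$ with equal probability. If $T$ counts the moves, the purity identity gives $\mathbb E\operatorname{tr}\rho_a^2=\mathbb E(4/5)^T$.

Let $g(A)=(2^{|A|}+2^{n-|A|})/(2^n+1)$. Since $\frac25(2+\frac12)=1$, the process $(4/5)^Tg(A)$ is a martingale. Thus

$$\mathbb E\operatorname{tr}\rho_a^2-g(\{a\})=\mathbb E\left[(4/5)^T(1-g(A_{\rm final}))\right].$$

The integrand vanishes if $A_{\rm final}$ is empty or full. Otherwise $A$ always has a boundary, so it moves at least once in every two consecutive layers. The right side is therefore at most $\omega_s$. Finally, $(2g(\{a\})-1)/3=1/(2^n+1)$. ∎

At least $G/3$ gates lie in layers $t>D/2$. Fix $m=\min\{\lfloor G/3\rfloor,2^n\}$ of them. Let gate $j$ have layer $t_j$ and left qubit $a_j$. Let $\psi$ be the output state, and let $\psi_j$ be the output with $Z_{a_j}$ inserted after gate $j$. Put

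$$\Pi_\perp=I-|\psi\rangle\langle\psi|,\qquad V=(\Pi_\perp\psi_1,\dots,\Pi_\perp\psi_m),\qquad\Gamma=V^\dagger V.$$

**Lemma 9.** *For a universal constant $C_2$, we have $\mathbb E\operatorname{tr}\Gamma^2\le C_2m$. Also, $\Pr[\Gamma_{jj}<x]\le x$ for every $j$ and $x\in[0,1]$.*

*Proof.* Let $U_t$ be the first $t$ layers. Put $O_j=U_{t_j}^\dagger Z_{a_j}U_{t_j}$ and $z_j=\langle0^n|O_j|0^n\rangle$. Then

$$\Gamma_{ij}=\langle0^n|O_iO_j|0^n\rangle-z_iz_j.$$

This vanishes for $|a_i-a_j|>2D$, since the two operators then have disjoint supports.

Suppose $u=t_j-t_i\ge0$. Let $\varphi=U_{t_i}|0^n\rangle$, and let $W$ be the $u$ intervening layers, which are independent of $\varphi$. By (D1) and Lemma 8,

$$\mathbb E|\langle0^n|O_iO_j|0^n\rangle|^2=\sum_P\Pr\nolimits_W[Z_{a_j}\to P]\;\mathbb E|\langle\varphi|Z_{a_i}P|\varphi\rangle|^2\le\Pr\nolimits_W[Z_{a_j}\to Z_{a_i}]+2^{-n}+\omega_{t_i}.$$

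The last probability is at most $2^{-n}+\omega_u$ by Lemma 8, and is zero if $|a_i-a_j|>u$. Also $\mathbb Ez_i^2z_j^2\le\mathbb Ez_i^2\le2^{-n}+\omega_{t_i}$. For each $i$, it follows that

$$\sum_{j:\,t_j\ge t_i}\mathbb E|\Gamma_{ij}|^2\le6m2^{-n}+4D(4D+1)\omega_{t_i}+2\sum_{u\ge0}(2u+1)\omega_u .$$

This is $O(1)$ because $m\le2^n$ and $t_i>D/2$. Summing over $i$ and using symmetry proves the first claim.

By Haar invariance, the Bloch vector of qubit $a_j$ after gate $j$ has a rotationally invariant law. So $|z_j|$ is stochastically dominated by a uniform variable on $[0,1]$. Since $\Gamma_{jj}=1-z_j^2$, we get $\Pr[\Gamma_{jj}<x]\le1-\sqrt{1-x}\le x$. ∎

### 2. Sample complexity lower bound

We use the following small-ball inequality [25, Corollary 2.4]. For a nonzero real matrix $A$, any vector $w$, and uniform $\sigma\in\{\pm1\}^m$,

$$\Pr\left[\|A\sigma-w\|<\tfrac12\|A\|_F\right]\le2\exp\left(-c_0\|A\|_F^2/\|A\|^2\right),\tag{D2}$$

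where $c_0>0$ is universal. It extends to complex $A$ by stacking real and imaginary parts.

*Proof of Theorem 3(a).* Draw a base circuit and independent uniform signs $\sigma\in\{\pm1\}^m$. Insert $e^{i\tau\sigma_jZ_{a_j}}$ after each chosen gate, with $\tau$ fixed below. Call the output $\psi_\sigma$ and its density matrix $\rho_\sigma$. By Haar invariance, $\psi_\sigma$ is distributed as the output of a random brickwork circuit. It suffices to bound the success probability on $N$ copies of $\psi_\sigma$.

*Step 1: fix the base circuit.* Put $\alpha^2=\beta/200$ and $L=10C_2/\beta$. By Lemma 9 and Markov's inequality, at least half of the $\Gamma_{jj}$ are at least $\beta/20$, except with probability $\beta/10$. So, except with probability $\beta/5$,

$$\operatorname{tr}\Gamma\ge5\alpha^2m,\qquad\operatorname{tr}\Gamma^2\le Lm.$$

Fix such a base circuit. Let $\Pi$ project onto the eigenspaces of $VV^\dagger$ with eigenvalue at most $L/\alpha^2$. The larger eigenvalues sum to at most $\alpha^2m$. Hence $\|\Pi V\|_F^2\ge4\alpha^2m$ and $\|\Pi V\|^2\le L/\alpha^2$. By (D2), every $w$ satisfies

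$$\Pr\nolimits_\sigma\left[\|V\sigma-w\|<\alpha\sqrt m\right]\le\mu:=2^{1-c_\beta m},\tag{D3}$$

where $c_\beta>0$ depends only on $\beta$.

*Step 2: linearize.* Put $\lambda=(8\epsilon/\alpha)^2$, which is at most $1/2$ for small $c$. Choose $\tau\in(0,\pi/4]$ with $m\sin^2\tau=\lambda$. Expanding the inserted rotations gives

$$\psi_\sigma=(\cos\tau)^m\psi+ib\sum_j\sigma_j\psi_j+e_\sigma,\qquad b=(\cos\tau)^{m-1}\sin\tau\ge\tfrac12\sqrt{\lambda/m}.$$

As in Lemma 7, $\mathbb E\|e_\sigma\|^2\le\lambda^2/2$. Moreover, $\mathbb E\|\psi_\sigma-\psi\|^2=2-2(\cos\tau)^m\le2\lambda$. The vector

$$r_\sigma=\Pi_\perp\rho_\sigma\psi-ibV\sigma=\Pi_\perp e_\sigma+(\langle\psi_\sigma|\psi\rangle-1)\Pi_\perp\psi_\sigma$$

has norm at most $\|e_\sigma\|+\|\psi_\sigma-\psi\|^2$, so $\mathbb E\|r_\sigma\|\le3\lambda$. Call $\sigma$ good if $\|r_\sigma\|\le15\lambda/\beta$. This fails with probability at most $\beta/5$.

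Let $\mathcal L_y$ contain the good $\sigma$ with $\rho_\sigma$ within $\epsilon$ of the output $y$. For $\sigma,\sigma'\in\mathcal L_y$, (A1) gives

$$\|V\sigma-V\sigma'\|\le\frac{2\epsilon+30\lambda/\beta}b\le\left(\frac\alpha2+\frac{480\epsilon}{\alpha\beta}\right)\sqrt m<\alpha\sqrt m$$

when $c$ is small. By (D3), each $\mathcal L_y$ contains at most a fraction $\mu$ of all sign strings.

*Step 3: bound the information.* Flipping $\sigma_j$ gives a state whose overlap with $\psi_\sigma$ has modulus at least $\cos2\tau$. On $N$ copies, the overlap is at least $1-2N\lambda/m$. An equal mixture of two pure states with overlap $o$ has entropy $H_2((1-o)/2)$, where $H_2$ is the binary entropy. For small $c$ we have $N\lambda/m\le1/2$. Independence of the signs and Holevo's theorem then give, for the learner's output $Y$,

$$I(\sigma;Y)\le\sum_jI(\sigma_j;Y\mid\sigma_{-j})\le mH_2(N\lambda/m).$$

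Fano's inequality for lists yields

$$\Pr[\sigma\in\mathcal L_Y]\le\frac{I(\sigma;Y)+1}{\log(1/\mu)}\le\frac{mH_2(N\lambda/m)+1}{c_\beta m-1}.$$

The hypotheses give $m\ge1/(4c)$ and $N\lambda/m\le256c/\alpha^2$. So the right side is at most $\beta/2$ once $c$ is small in terms of $\beta$. The total success probability is at most $\beta/5+\beta/5+\beta/2<\beta$. ∎

### 3. Sample complexity upper bound at high precision

*Proof of Theorem 3(b).* Let $F$ map the gates in $U(4)^G$ to the output density matrix. We use standard facts about semialgebraic sets [26]. The image $\mathcal C$ of $F$ is semialgebraic. Its dimension $k$ equals the maximal rank of $F$, so $k\le\min\{16G,2^{n+1}\}$. Outside a semialgebraic subset $\mathcal E$ of smaller dimension, $\mathcal C$ is locally a smooth $k$-dimensional manifold.

The set $F^{-1}(\mathcal E)$ has Haar measure zero. Otherwise, being semialgebraic, it would contain an open set. The map $F$ is analytic on a connected manifold, so it has rank $k$ somewhere in that open set. This contradicts $\dim\mathcal E<k$.

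Hence there is $r_*>0$ such that the following holds with probability at least $5/6$ over the circuit. On the part of $\mathcal C$ within $3r_*$ of $\psi$, projection to the tangent space at $\psi$ distorts distances by at most a factor of two.

Run the algorithm of Appendix B on this class with $\delta=1/6$ and $B=[n]$, omitting Step 1. At each stage, use the number of copies that Lemma 3 requires for the actual net size. Suppose that the circuit has the property above and that all stages succeed, which has probability at least $2/3$.

For $r_j\le r_*$, the net lies within $3r_*$ of $\psi$. A volume bound in $\mathbb R^k$ gives $\log|\mathcal N|=O(k)$, so these stages use $O(k/\epsilon^2)$ copies. The earlier stages use $O(C_{n,D}\log(1/\epsilon))$ copies, with $C_{n,D}$ independent of $\epsilon$. For sufficiently small $\epsilon$, the total is at most a universal constant times $\min\{G,2^n\}/\epsilon^2$. Stopping the algorithm whenever it would exceed this budget completes the proof. ∎
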